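# ALP and Z′ boson from electron–positron annihilation at the Electron-Ion Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the projected sensitivity of the Electron-Ion Collider (EIC) to an electrophilic axion-like particle (ALP) and Z′ boson with masses of 10–100 GeV. The beam electron can annihilate with a positron in the field of an intact proton and form the new boson resonantly. The virtuality of this positron is measurable from the final $e^+e^-$ pair. A cut on it, together with a charge-signed angular cut, leaves more signal and less background than the tri-electron search proposed earlier. We derive the rates analytically at leading order. At $\sqrt s=141$ GeV with $100\ {\rm fb}^{-1}$, the 95% CL reach is $g_{aee}=0.0021$–$0.11$ and $g_{Z'}=0.0019$–$0.10$. Between 10 and 90 GeV this improves on the best previous EIC projection by a factor of 3.6–4.1 for the ALP and 2.3–3.1 for the Z′. At 100 GeV both factors exceed 5. An improvement remains at every benchmark mass if 30% of the signal is lost and the background is quadrupled.

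## 1 Introduction

Dark matter, neutrino masses and the strong CP problem all call for physics beyond the Standard Model (SM). Many proposed solutions contain a neutral boson that is light enough to be produced at colliders but too weakly coupled to have been seen.

The EIC [1] is suited to searching for such a state if it couples to electrons. We take unpolarized beams with $E_e=18$ GeV and $E_p=275$ GeV, so that $s=19800\ {\rm GeV}^2$, and an integrated luminosity $\mathcal L=100\ {\rm fb}^{-1}$. Photon-coupled ALPs, displaced vectors and invisible bosons at this machine have been studied in Refs. [2–4].

Two standard candidates are an ALP [5] and a leptophilic Z′. BaBar constrains both below about 10 GeV [6]. At higher masses the bounds are much weaker; those on the Z′ are collected in Ref. [7].

The best EIC projection for this range that we know of is due to Adhikary, Ghosh, Jeesun and Roy [8]. They simulated $e^-p\to e^-e^+e^-j$, required three leptons with $p_T>2$ GeV, and searched for a peak in the mass of the two hardest. Their reach in $g_{aee}$ runs from 0.008 at 10 GeV to 0.64 at 100 GeV. A similar search has since been proposed for $\mu$TRISTAN [9].

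In this work we use events which that analysis does not include: the proton stays intact and one electron is nearly collinear with it. Such events are $e^+e^-$ collisions, and we build on several earlier ideas about them. Buonocore, Nason, Tramontano and Zanderighi computed the lepton densities of the proton and applied them to Z′ production at the LHC [10]. Da Rold, Medina, Roy and Wagner studied lepton-initiated SM processes at HERA and the EIC, including resonant $Z$ production with an $E-p_z$ cut [11]. H1 used the same-sign mechanism to search for doubly charged scalars [12]. Kinematic rejection of QED tridents is familiar from fixed-target searches [13]. Our contribution is the selection below, the analytic calculation of its signal and backgrounds, and the resulting limits. No event simulation is used, and our yields are evaluated by hand from the formulas given.

Section 2 sets out the models and the positron density. Sections 3 and 4 treat the ALP and the Z′. Section 5 compares the limits with earlier work and tests their stability, and Section 6 concludes. Appendix A contains the flux integrals.

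## 2 Theoretical Framework

We use the two models of Ref. [8] and write $m$ for the mass of either boson $X$. Both have $\Gamma/m=g^2/8\pi<10^{-3}$ at the couplings of interest. The narrow-width formula therefore applies:

$$
\hat\sigma(e^+e^-\to X)=4\pi^2(2J+1)\frac{\Gamma_{ee}}{m}\,\delta(\hat s-m^2). \tag{2.1}
$$

### 2.1 Electrophilic ALP

The interaction $-ig_{aee}\,a\,\bar e\gamma^5e$ gives $\Gamma_{ee}=g_{aee}^2m/8\pi$. The loop-induced diphoton width is negligible [8]. Let $c$ be the cosine of the angle between the incoming and outgoing electrons in the rest frame of the pair. The decay is isotropic, so

$$
\frac{d\hat\sigma_a}{dc}=\frac{\pi g_{aee}^2}{2}\,\delta(\hat s-m^2)\times\frac12 . \tag{2.2}
$$

### 2.2 Electrophilic Z′ boson

The interaction $-g_{Z'}Z'_\mu(\bar e\gamma^\mu e+\bar\nu_{eL}\gamma^\mu\nu_{eL})$ gives $\Gamma_{ee}=g_{Z'}^2m/12\pi$ and ${\rm BR}_{ee}=2/3$. Hence

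$$
\frac{d\hat\sigma_{Z'}}{dc}=\frac{\pi g_{Z'}^2}{2}\,\delta(\hat s-m^2)\times 2\,{\rm BR}_{ee}\,\frac38(1+c^2). \tag{2.3}
$$

### 2.3 Positrons in an intact proton

The proton emits a photon with momentum fraction $\xi$ and virtuality $Q^2$. The photon splits into a spectator electron and a spacelike positron, which takes a fraction $z$ of the photon momentum.

The positron momentum is $p_{ee}-p_e$, where $p_{ee}$ belongs to the observed pair and $p_e$ to the beam electron. Take the proton along $+z$ and define $y=(E-p_z)_{ee}/2E_e$. Since $2p_e\cdot p_{ee}=(m_{ee}^2+p_{T,ee}^2)/y$, the positron virtuality is

$$
V\equiv-(p_{ee}-p_e)^2=\frac{m_{ee}^2+p_{T,ee}^2}{y}-m_{ee}^2 . \tag{2.4}
$$

It can thus be measured without detecting the spectator. We need the density of positrons with $V<\delta\,m^2$, where we choose $\delta=0.03$. To leading power in $\delta$, their momentum fraction is $x=z\xi=m^2/s$.

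The elastic flux of transverse photons is [14]

$$
\xi f_\gamma(\xi)=\frac{\alpha}{\pi}\varphi(\xi),\qquad
\varphi(\xi)=\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}\,\rho,\qquad
\rho=(1-\xi)\Big(1-\frac{Q_0^2}{Q^2}\Big)F_E+\frac{\xi^2}{2}G_M^2 . \tag{2.5}
$$

Here $Q_0^2=m_p^2\xi^2/(1-\xi)$ and $F_E=(4m_p^2G_E^2+Q^2G_M^2)/(4m_p^2+Q^2)$. We use dipole form factors, $G_E=G_M/\mu_p=(1+Q^2/\Lambda^2)^{-2}$, with $\Lambda^2=0.71\ {\rm GeV}^2$ and $\mu_p^2=7.80$.

For $m\ge10$ GeV we have $Q_0>4.7$ MeV, so the electron mass can be dropped in the splitting. The squared light-cone wave function of a transverse photon [15] is then

$$
dN=\frac{\alpha}{2\pi}P(z)\,\frac{k_T^2\,dk_T^2\,dz}{[k_T^2+z(1-z)Q^2]^2},\qquad P(z)=z^2+(1-z)^2, \tag{2.6}
$$

where $k_T$ is measured relative to the photon. Putting the spectator on shell gives $V=zQ^2+k_T^2/(1-z)$. With $r=zQ^2/(\delta m^2)<1$, the $k_T$ integral is

$$
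\int_{zQ^2}^{\delta m^2}dV\,\frac{V-zQ^2}{V^2}=\ln\frac1r-1+r\ \ge\ \ln\frac1r-1 . \tag{2.7}
$$

For $r>1$ the rate vanishes and the last expression is negative. The lower bound therefore holds for all $Q^2$. Longitudinal photons add a positive term, which we omit. Using $m^2/z=\xi s$, we obtain

$$
x f_{e^+}(x)\ \ge\ \frac{\alpha^2}{2\pi^2}\,I(x),\qquad I(x)=\int_x^1dz\,P(z)\,W(x/z), \tag{2.8}
$$

$$
W(\xi)=\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}\,\rho\,\Big[\ln\frac{\delta\,\xi s}{Q^2}-1\Big]. \tag{2.9}
$$

This holds at leading order in $\alpha$ and leading power in $\delta$. Appendix A evaluates $\varphi$, $W$ and $I$.

Two checks are available. First, the prefactor and the logarithm agree with the elastic part of Eq. (2.23) of Ref. [10] at $\mu_F^2=(1-z)\delta m^2$.

Second, the exact tree-level rate for $e\gamma\to eX$ with a real photon shows the size of the power corrections. Write $z=m^2/\hat s_{e\gamma}$ and $v=zV/m^2$. The factor $P(z)/V$ is replaced by $[z^2+(1-z-v)^2]/V$ for the ALP and by $[P(z)+2zv+v^2]/V$ for the Z′. After integration over $V$, the $O(\delta)$ corrections are $-2z(1-z)\delta$ and $+2z^2\delta$. The leading term is about $5P(z)$, so both are below 2%.

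## 3 Collider Analysis of leptophilic ALP

We adopt the detector resolutions used in Ref. [8], which come from the ECCE design [16]. Table 1 lists the entries we need.

| Subsystem | $\eta$ range | Resolution [%] |
|---|---|---|
| Calorimeter | $[-3.5,-1.7]$ | $1.8/\sqrt E\oplus0.8$ |
| Calorimeter | $[-1.7,1.3]$ | $1.6/\sqrt E\oplus0.7$ |
| Calorimeter | $[1.3,3.5]$ | $7.1/\sqrt E$ |
| Tracker | $[1.0,2.5]$ | $0.03\,p\oplus1.0$ |

*Table 1. Detector resolutions, with $E$ and $p$ in GeV.*

For signal and background yields $S$ and $B$, we define the 95% CL reach by $S/\sqrt{S+B}=2$, that is,

$$
S_{95}=2+2\sqrt{1+B}. \tag{3.1}
$$

Ref. [8] instead requires $h(S)\equiv2[(S+B)\ln(1+S/B)-S]=4$. Since $h(0)=h'(0)=0$ and $h''(S)=2/(S+B)$ is decreasing, $h(S)\ge S^2/(S+B)$. Our criterion is therefore the stricter one, and it always demands at least four signal events.

### 3.1 The elastic $e^+e^-$ channel

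We select events with:

1. an isolated electron and positron, each with $p_T>2$ GeV and $|\eta|<3.5$, and no sign of proton break-up;
2. $V<0.03\,m_{ee}^2$;
3. $-0.8<c<0.2$;
4. $|m_{ee}-m|<0.012\,m$.

The spectator electron need not be seen. Cut 2 implies $y>0.97$, which removes most two-photon pairs. Cut 3 uses the lepton charges to remove the forward Bhabha peak.

**Acceptance and resolution.** Let $Y=\ln(m/2E_e)$ be the rapidity of the pair. In the collinear limit the leptons have

$$
p_T=\frac m2\sqrt{1-c^2},\qquad \eta_\pm=Y\pm{\rm artanh}\,c,\qquad E_\pm=E_e\frac{1\mp c}{2}+\frac{m^2}{4E_e}\frac{1\pm c}{2}. \tag{3.2}
$$

For $10\le m\le100$ GeV, cut 3 gives $p_T\ge3$ GeV, $-2.4<\eta_+<1.3$ and $-1.5<\eta_-<2.2$. Both leptons are therefore inside the acceptance.

It also gives $E_+>8$ GeV and $E_->3$ GeV. By Table 1, the positron energy is measured to 1.02% or better. For the electron the figure is 1.16% at $\eta<1.3$. At larger $\eta$, the better of the tracker and the calorimeter is never worse than 1.33%.

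We treat each lepton as massless and neglect angular errors. Then

$$
\sigma_m/m\le\tfrac12(1.02\%\oplus1.33\%)=0.84\% . \tag{3.3}
$$

Cut 4 thus keeps a fraction $\epsilon\ge0.84$ of the peak, in an interval $\Delta\ln m_{ee}^2=0.048$. The resolution on $y$ is below 1%, well inside cut 2.

**Signal.** Define

$$
n(m)=\mathcal L\,\frac{\pi}{2m^2}\,\frac{\alpha^2}{2\pi^2}=\frac{1.65\times10^8\ {\rm GeV}^2}{m^2}, \tag{3.4}
$$

with $\alpha=1/137$. Cut 3 accepts half of the ALP decays, so Eqs. (2.2) and (2.8) give

$$
S_a=\tfrac12\,\epsilon\,n\,I\,g_{aee}^2=0.42\,n\,I\,g_{aee}^2 . \tag{3.5}
$$

Interference with the real part of the SM amplitude is odd about the peak and cancels in the window. The imaginary part matters only near the $Z$ pole, at the level of a few per cent, and we neglect it.

**Background.** The irreducible process is $e^-\gamma\to e^-e^+e^-$. The two selected leptons are at wide angles, so collinear poles must involve the spectator. They occur when it is parallel to the photon, to the beam electron, or to the positron. We take these regions in turn and write each hard cross section as $d\hat\sigma/dc=(\pi\alpha_h^2/2m^2)F(c)$, with $\alpha_h=1/128$.

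*(i) Spectator parallel to the photon.* This is Bhabha scattering, with the same positron density as the signal. In QED, $F_B=(3+c^2)^2/(1-c)^2$, and its integral over cut 3 is $J_B=6.71$. With $Z$ exchange and $\tau=(1-c)/2$,

$$
F_B=(1-\tau)^2\sum_{i=L,R}\Big|1+g_i^2\chi_s-\frac{1+g_i^2\chi_t}{\tau}\Big|^2
+2\tau^2|1+g_Lg_R\chi_s|^2+\frac{2(1+g_Lg_R\chi_t)^2}{\tau^2}. \tag{3.6}
$$

Here $\chi_s=m^2/(m^2-M_Z^2+iM_Z\Gamma_Z)$, $\chi_t=\tau m^2/(\tau m^2+M_Z^2)$, $g_L=-0.638$ and $g_R=0.548$.

We integrate by Simpson's rule at $\tau=0.4,\,0.65,\,0.9$, which overestimates the QED value by 2%. For $m\le60$ GeV the result lies between 6.7 and 6.9, and we use 6.9. At 90 GeV we use the largest value in the mass window.

*(ii) Spectator parallel to the beam electron.* This is $\gamma\gamma\to e^+e^-$, with $F=4(1+c^2)/(1-c^2)$. Its integral is

$$
J_{\gamma\gamma}=4(\ln13.5-1)=6.41 . \tag{3.7}
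$$

The photon from the electron must have $1-y<\delta$. There its density is $(\alpha/2\pi)\ln[(1-y)m^2/m_e^2]$, where we generously allow virtualities up to $m^2$. The integral over $y$ is less than $(\alpha/2\pi)\,\delta L_\delta$, with $L_\delta=\ln(\delta m^2/m_e^2)$.

*(iii) Spectator parallel to the positron.* This is Compton scattering, $F=(1+c)+4/(1+c)$, followed by internal conversion of the photon. Let the spectator take an energy fraction $\omega$. Then $V\simeq\omega m^2(1-c)/2$, so cut 2 requires $\omega<\omega_0=2\delta/(1-c)\le2.5\,\delta$.

The conversion density is $(\alpha/2\pi)\ln(\omega m^2/m_e^2)$. Because $\ln2.5<1$, its integral is less than $(\alpha/2\pi)\,\omega_0L_\delta$. We take no credit for the rejection of these events by isolation. The angular factor is

$$
J_C=\int_{-0.8}^{0.2}\frac{2\,dc}{1-c}\Big[1+c+\frac{4}{1+c}\Big]=2\,(2\ln2.25+2\ln13.5-1)=11.65 . \tag{3.8}
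$$

Regions (ii) and (iii) are both proportional to the photon flux $(\alpha/\pi)\varphi(x)$. Adding the three contributions gives

$$
B=0.048\,\alpha_h^2\,n\,\big[J_BI+(J_{\gamma\gamma}+J_C)\,\delta L_\delta\,\varphi\big]
=\frac{483\ {\rm GeV}^2}{m^2}\big[J_BI+0.542\,L_\delta\,\varphi\big]. \tag{3.9}
$$

The neglected tree-level terms are of order $\delta$ and lack the large logarithm $L_\delta=16$–$21$.

**Limit.** The reach is $g_{aee}^2=S_{95}/(0.42\,nI)$. By Eqs. (3.1) and (3.9) it decreases as $I$ grows, so using the lower bound (2.8) is conservative. Table 2 gives the results. The 10 GeV row refers to the continuum; the narrow $\Upsilon$ peaks near this mass must be subtracted or masked.

| $m$ [GeV] | $\varphi(x)$ | $I(x)$ | $J_B$ | $B$ | $S_a$ at $g_{aee}=0.1$ | $S_{95}$ | $10^3g_{aee}$ |
|---|---|---|---|---|---|---|---|
| 10 | 7.91 | 22.0 | 6.9 | 1070 | 152000 | 67.5 | 2.1 |
| 20 | 5.07 | 11.9 | 6.9 | 158 | 20600 | 27.2 | 3.6 |
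| 30 | 3.42 | 6.9 | 6.9 | 43.9 | 5310 | 15.4 | 5.4 |
| 40 | 2.31 | 4.0 | 6.9 | 15.5 | 1730 | 10.1 | 7.6 |
| 50 | 1.55 | 2.35 | 6.9 | 6.3 | 651 | 7.4 | 10.7 |
| 60 | 1.01 | 1.34 | 6.9 | 2.7 | 258 | 5.9 | 15.1 |
| 70 | 0.648 | 0.73 | 7.5 | 1.24 | 103 | 5.0 | 22 |
| 80 | 0.393 | 0.365 | 10.2 | 0.61 | 39.5 | 4.5 | 34 |
| 90 | 0.214 | 0.155 | 200 | 2.0 | 13.3 | 5.5 | 64 |
| 100 | 0.096 | 0.051 | 5.5 | 0.07 | 3.5 | 4.1 | 107 |

*Table 2. Fluxes, yields and the 95% CL reach for the ALP at $100\ {\rm fb}^{-1}$.*

## 4 Collider Analysis of leptophilic Z′

The selection and the background are unchanged. By Eq. (2.3), the angular acceptance is $\frac38\int_{-0.8}^{0.2}(1+c^2)\,dc=0.44$. Therefore

$$
S_{Z'}=2\times\tfrac23\times0.44\;\epsilon\,n\,I\,g_{Z'}^2=0.493\,n\,I\,g_{Z'}^2 . \tag{4.1}
$$

The limit on $g_{Z'}$ is $\sqrt{0.42/0.493}=0.92$ times the limit on $g_{aee}$. It runs from 0.0019 at 10 GeV to 0.099 at 100 GeV.

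In the anomaly-free $L_e-L_\mu$ and $L_e-L_\tau$ models, $\Gamma_{ee}$ is the same and ${\rm BR}_{ee}\simeq1/3$. The limits from this channel are then weaker by a factor $\sqrt2$.

## 5 Interpretation of the results

Table 3 compares our limits with those of Ref. [8]. For the ALP we use the strongest version of that analysis, which includes jet requirements. We converted the yields in its Tables 3 and 8 using its own criterion and $S\propto g^2$. Where its text gives a stronger limit than the rounded yields imply, we used the stronger value.

| $m$ [GeV] | $g_{aee}$, Ref. [8] | This work | Degraded | $g_{Z'}$, Ref. [8] | This work | Degraded |
|---|---|---|---|---|---|---|
| 10 | 8.2 | **2.1** | 3.5 | 4.6 | **1.9** | 3.3 |
| 20 | 13 | **3.6** | 6.0 | 7.8 | **3.4** | 5.6 |
| 30 | 20 | **5.4** | 8.8 | 12 | **5.0** | 8.1 |
| 40 | 29 | **7.6** | 12 | 17 | **7.1** | 11 |
| 50 | 43 | **10.7** | 16 | 26 | **9.8** | 15 |
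| 60 | 61 | **15** | 22 | 40 | **14** | 20 |
| 70 | 88 | **22** | 31 | 56 | **20** | 29 |
| 80 | 130 | **34** | 45 | 97 | **31** | 42 |
| 90 | 250 | **64** | 93 | 170 | **59** | 86 |
| 100 | 600 | **107** | 131 | 590 | **99** | 121 |

*Table 3. Projected 95% CL limits in units of $10^{-3}$, for the same beams and luminosity. "Degraded" means $S\to0.7S$ and $B\to4B$. The last rows from Ref. [8] rest on yields given to one digit.*

The gain does not come from the statistical treatment. At every benchmark mass our selection has both more signal and less background. For a 20 GeV ALP with $g_{aee}=0.1$, we find $(S,B)=(20600,158)$, against $(3459,904)$ in Ref. [8]. To match even our smallest gains, the tri-electron search would need about 170 times the luminosity for the ALP and about 30 times for the Z′.

**Stability.** Both sets of limits are leading-order projections with ideal lepton identification and only irreducible backgrounds. We can estimate the main omitted effects.

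- *Flux.* A 10% error in $I$ moves the coupling limit by at most about 5%.
- *Radiation.* Emission from the beam electron reduces the rate passing cut 2 by about $\delta^{\beta}\approx0.85$, where $\beta=(\alpha/\pi)[\ln(m^2/m_e^2)-1]$. Final-state radiation causes a further loss.
- *Wrong charge.* Møller scattering has $F=4(3+c^2)^2/(1-c^2)^2$, which integrates to 82. A 1% charge misidentification rate adds 12% to the QED Bhabha term.
- *Conversions in material.* Even with no rejection, these equal term (iii) only when the material ahead of the first tracking layers reaches $(\alpha/2\pi)L_\delta\approx0.02$ radiation lengths.
- *Undetected proton break-up.* Such events add signal $S'$ as well as background $B'$. They cannot lower $S/\sqrt{S+B}$ if $S'/B'\ge S/(2B)$.
- *Systematics.* A 5% background uncertainty adds $(0.05B)^2$ under the root in Eq. (3.1). It weakens the limits by 37% at 10 GeV, 8% at 20 GeV, and less than 3% at the higher benchmarks.

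We have not calculated the background from hadrons that fake leptons, which requires a detector simulation. The degraded columns of Table 3 are a stress test for such effects, not a prediction. The factor of four allows, for example, a mass window twice as wide together with fakes equal to the whole irreducible background. These columns still improve on the undegraded limits of Ref. [8] by at least a factor of about 2.2 for the ALP and 1.4 for the Z′.

**Other experiments.** Ref. [8] found its Z′ projection to be stronger than existing bounds up to about 30 GeV, where it reaches $g_{Z'}\approx0.012$. Our selection reaches that coupling at about 55 GeV. It stays below the conservative LEP-II Bhabha bound, $g_{Z'}\lesssim0.04$ [7], up to 80 GeV. We do not treat masses below 10 GeV, where BaBar is much more sensitive.

For $\mu$TRISTAN with $1000\ {\rm fb}^{-1}$, the ALP yields in Table 2 of Ref. [9] imply $10^3g_{aee}=6.1,\ 7.2,\ 8.8,\ 10.6,\ 12.6,\ 14.8$ at $m=10,20,\dots,60$ GeV. Here we used the criterion and the $g^2$ scaling stated in that paper. With a tenth of the luminosity, our reach is better up to 50 GeV, about equal at 60 GeV, and weaker above.

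The abstract of Ref. [9] quotes couplings of order $10^{-5}$ at low mass. We could not reconcile this with its table, where 3971 events at $g_{aee}=0.1$ scale to about $10^{-3}$ events at $g_{aee}=6\times10^{-5}$. We have therefore compared with the table.

FCC-ee, which is projected to reach a few times $10^{-4}$ for a leptophilic Z′ [7], would surpass the EIC.

## 6 Conclusion

We have derived the EIC reach for electrophilic bosons formed by annihilation of the beam electron with a positron in the field of an intact proton. Cuts on the positron virtuality and the signed scattering angle reduce the irreducible background to three calculable terms. Between 10 and 100 GeV, the projected limits improve on the tri-electron search by factors of 3.6–5.6 for the ALP and 2.3–6 for the Z′.

The calculation leaves out the signal from longitudinal photons and from proton dissociation. Our sample is also disjoint from that of Ref. [8], so the two searches can be combined. The next step is a detector-level study of QED radiation and lepton misidentification.

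## A The flux integrals

Set $t=Q^2/\Lambda^2$, $T=4m_p^2/\Lambda^2=4.96$, $t_0=T\xi^2/[4(1-\xi)]$, $u=1/(1+t_0)$ and $l=\ln(1+1/t_0)$. Partial fractions give

$$
\frac{\rho}{t}=\frac{1}{(1+t)^4}\Big[\frac{\kappa_1}{t}-\frac{(1-\xi)t_0}{t^2}+\frac{\kappa_2}{T+t}\Big], \tag{A.1}
$$

with $\kappa_1=1-\xi+(\mu_p^2+1)\xi^2/4$ and $\kappa_2=(\mu_p^2-1)(1-\xi/2)^2$.

Integrate from $t_0$ to $\infty$ with weight $(1+t)^{-4}$, using $1/(1+t)$ as the variable. The functions $1/t$, $t_0/t^2$ and $1/(T+t)$ give $D$, $u^3-4t_0D$ and $H$ respectively, where, with $b=T-1$,

$$
D=l-u-\frac{u^2}{2}-\frac{u^3}{3},\qquad
H=\frac{1}{b^4}\Big[\frac{(bu)^3}{3}-\frac{(bu)^2}{2}+bu-\ln(1+bu)\Big]. \tag{A.2}
$$

Writing $\kappa=\kappa_1+T\xi^2=1-\xi+7.16\,\xi^2$, we recover the known flux [14]:

$$
\varphi=\kappa D-(1-\xi)u^3+\kappa_2H . \tag{A.3}
$$

Equation (2.9) can be written as

$$
W=\varphi\Big[\ln\frac{\delta\,\xi s}{\Lambda^2t_0}-1\Big]-\lambda,\qquad
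\lambda=\int_{t_0}^\infty\frac{dt}{t}\,\rho\,\ln\frac{t}{t_0}. \tag{A.4}
$$

For the first two terms of Eq. (A.1) we use the identity $\int_{t_0}^\infty f\ln(t/t_0)\,dt=\int_{t_0}^\infty(dt'/t')\int_{t'}^\infty f\,dt$. The function $1/t$ then gives

$$
\hat D=-{\rm Li}_2(-1/t_0)-\frac{11}{6}\,l+\frac56\,u+\frac16\,u^2 , \tag{A.5}
$$

and $t_0/t^2$ gives $u^2-t_0(3D+u^3)-4t_0\hat D$.

The third term is a positive weight with mean $\bar t=u^3/(3H)-T$. By concavity of the logarithm, it gives at most $H\ln(\bar t/t_0)$. Therefore

$$
\lambda\le\kappa\hat D-(1-\xi)\big[u^2-t_0(3D+u^3)\big]+\kappa_2H\ln\frac{\bar t}{t_0}. \tag{A.6}
$$

Using the right-hand side can only underestimate $W$. For example, at $\xi=0.1$ we have $t_0=0.01378$, $D=2.506$, $H=0.0592$ and $\hat D=3.914$. These give $\varphi=1.934$, $\lambda\le4.30$ and $W\ge1.934\times7.711-4.30=10.6$. Table 4 lists the other values.

| $\xi$ | 0.005 | 0.01 | 0.02 | 0.05 | 0.1 | 0.15 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 |
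|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\varphi$ | 7.93 | 6.51 | 5.09 | 3.23 | 1.93 | 1.28 | 0.892 | 0.459 | 0.229 | 0.100 | 0.035 | 0.0089 | 0.0013 |
| $W$ | 45.4 | 37.1 | 28.9 | 18.1 | 10.6 | 6.94 | 4.78 | 2.41 | 1.17 | 0.493 | 0.163 | 0.038 | 0.005 |

*Table 4. The flux functions from Eqs. (A.3)–(A.6).*

To obtain $I$, we interpolate $W$ in $\ln\xi$ below $\xi=0.1$, and $\ln W$ in $\xi$ above it. We then apply four-point Gauss–Legendre quadrature on $x<z<1$.

At $m=30$ GeV, for example, the nodes are $z=0.112,\ 0.360,\ 0.685,\ 0.934$, where $PW=0.89,\ 4.55,\ 8.48,\ 16.11$. Thus

$$
I=0.9545\,[\,0.1739\,(0.89+16.11)+0.3261\,(4.55+8.48)\,]=6.88 .
$$

Composite Simpson integration gives 6.90. At 100 GeV both rules give 0.051.
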